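\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setting}[equation]{Setting}
\newtheorem*{definition*}{Definition}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bfLambda}{\mathbf{\Lambda}}
\newcommand{\ovLambda}{\overline{\Lambda}}
\newcommand{\Der}{\operatorname{D}}
\newcommand{\Dc}{\operatorname{D}^{\mathrm{c}}}
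\newcommand{\Ho}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ch}{\operatorname{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\BarRes}{\operatorname{Bar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hd}{d_{\mathrm{Hoch}}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\Hclass}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[The Calabi--Yau Auslander--Iyama Correspondence]
{A short proof of the Calabi--Yau Auslander--Iyama Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $A$ be a differential graded algebra over a perfect field whose free
  module is a $d\ZZ$-cluster tilting object. Jasso and Muro proved that a
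  Calabi--Yau pairing on the cohomology of $A$ lifts to a bimodule right
  Calabi--Yau structure on $A$ exactly when the Batalin--Vilkovisky operator
  annihilates the universal Massey product, and they obtained a Calabi--Yau
  version of the Derived Auslander--Iyama Correspondence. We give a short proof
  of these theorems that needs no obstruction theory for $A_\infty$-bimodules.
  It rests on one observation: a cocycle of $A$ that is a boundary in the
  Hochschild chain complex is the boundary of a chain of length at most $d+1$.
  We also recover their non-enhanceable triangulated Calabi--Yau structure.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Calabi--Yau dg algebras}

Fix a field $\kk$ and write $D$ for the $\kk$-linear dual. Let $A$ be a
differential graded (dg) algebra whose cohomology $H\coloneqq\Ho^\bullet(A)$ is
finite-dimensional in each degree. A \emph{bimodule right $n$-Calabi--Yau
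  structure} on $A$ is an isomorphism $A[n]\cong DA$ in the derived category of
dg $A$-bimodules, see~\cite{KS09,BD19}. Such a structure makes the perfect
derived category $\Dc(A)$ an $n$-Calabi--Yau triangulated category. It also
induces an isomorphism of graded $H$-bimodules
\[
  \varphi\colon H(n)\iso DH,
\]
where $(n)$ is the shift of graded vector spaces. Conversely, one may ask which
isomorphisms $\varphi$ arise in this way. In general this is an infinite
sequence of lifting problems. Jasso and Muro~\cite{JM25b} discovered that only
one obstruction matters when $A$ is a cluster tilting object in the following
sense.

\begin{definition*}[\cite{IY08,GKO13}]
  Let $d\geq1$. An object $C$ of a $\Hom$-finite triangulated category $\T$ with
  split idempotents is \emph{$d\ZZ$-cluster tilting} if $\T(C,C[i])=0$ for
  $i\notin d\ZZ$ and, for every $X\in\T$,
  \begin{align*}
    X\in\add C&\iff\T(C,X[i])=0\text{ for }0<i<d\\
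              &\iff\T(X,C[i])=0\text{ for }0<i<d.
  \end{align*}
  Here $\add C$ consists of the retracts of finite direct sums of copies of $C$.
\end{definition*}

\subsection{Main results}

The purpose of this article is to give a short proof of the two main theorems
of~\cite{JM25b}, whose lettering we keep. The first involves the universal
Massey product $\Hclass{m_{d+2}^A}\in\HH^{d+2,-d}(H)$, which is the Hochschild
class of the first higher operation in a minimal $A_\infty$-model of $A$, and
the Batalin--Vilkovisky operator $\Delta_\varphi$. Both are recalled in
Section~\ref{sec:Hochschild}.

\begin{theoremC}[Jasso--Muro]
  Let $\kk$ be perfect, $d\geq1$ and $n\in d\ZZ$. Let $A$ be a dg algebra with
  degree-wise finite-dimensional cohomology $H$, such that $H^0$ is basic and
  $A\in\Dc(A)$ is $d\ZZ$-cluster tilting. An isomorphism of graded $H$-bimodules
  $\varphi\colon H(n)\to DH$ comes from a bimodule right $n$-Calabi--Yau
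  structure on $A$ if and only if
  \[
    \Delta_\varphi(\Hclass{m_{d+2}^A})=0\quad\text{in }\HH^{d+1,-d}(H).
  \]
  In particular, $A$ is bimodule right $n$-Calabi--Yau precisely when some
  isomorphism $\varphi$ satisfies this equation.
\end{theoremC}

The second theorem refines the Derived Auslander--Iyama Correspondence, due to
Muro~\cite{Mur22} for $d=1$ and to Jasso and Muro~\cite{JKM22} in general. Let
$\Lambda$ be a basic Frobenius algebra and $I$ an invertible $\Lambda$-bimodule
that is stably isomorphic to the syzygy $\Omega_{\Lambda^e}^{d+2}(\Lambda)$.
Choose an automorphism $\sigma$ of $\Lambda$ with $I\cong{}_1\Lambda_\sigma$ and
form the graded algebra
\[
  \bfLambda\coloneqq
  \Lambda\langle\imath^{\pm1}\rangle/(\imath x-\sigma(x)\imath)_{x\in\Lambda},
  \qquad|\imath|=-d.
\]
Restriction to the degree $0$ part gives a map
\[
  j^*\colon\HH^{d+2,-d}(\bfLambda)\longrightarrow
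  \Ext_{\Lambda^e}^{d+2}(\Lambda,I).
\]
We call a class $\eta$ in the target \emph{admissible} if it is represented by
an extension whose $d+2$ middle terms are projective bimodules. When $\kk$ is
perfect, an admissible $\eta$ has exactly one preimage $\Hclass{m_{d+2}^\eta}$
whose Gerstenhaber square $\Sq$ vanishes~\cite[proof of Theorem~5.3.3]{JKM22}.
Pairs $(\Lambda,I)$ are considered up to algebra isomorphisms that match the
isomorphism classes of the bimodules.

\begin{theoremD}[Jasso--Muro; Calabi--Yau Auslander--Iyama Correspondence]
  Let $\kk$ be perfect, $d\geq1$ and $n\in d\ZZ$. The assignment
  $A\mapsto(\Ho^0(A),\Ho^{-d}(A))$ is a bijection between the following two
  sets.
  \begin{enumerate}
  \item Quasi-isomorphism classes of dg algebras $A$ such that
    \begin{enumerate}
    \item $\Ho^0(A)$ is finite-dimensional and basic,
    \item $A\in\Dc(A)$ is $d\ZZ$-cluster tilting, and
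    \item $A$ is bimodule right $n$-Calabi--Yau.
    \end{enumerate}
  \item Equivalence classes of pairs $(\Lambda,I)$ such that
    \begin{enumerate}
    \item $\Lambda$ is a twisted $(d+2)$-periodic basic Frobenius algebra,
    \item $I$ is an invertible bimodule stably isomorphic to
      $\Omega_{\Lambda^e}^{d+2}(\Lambda)$, and
    \item for one, equivalently for every, admissible class $\eta$ there is an
      isomorphism of graded $\bfLambda$-bimodules
      $\varphi\colon\bfLambda(n)\to D\bfLambda$ with
      $\Delta_\varphi(\Hclass{m_{d+2}^\eta})=0$.
    \end{enumerate}
  \end{enumerate}
  Moreover, let $A$ satisfy \textup{(1a)} and \textup{(1b)}, with associated
  pair $(\Lambda,I)$. An isomorphism $\varphi\colon\bfLambda(n)\to D\bfLambda$
  satisfies the equation in \textup{(2c)} for some $\eta$ if and only if it
  comes from a bimodule right $n$-Calabi--Yau structure on $A$ through some
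  isomorphism of graded algebras $\Ho^\bullet(A)\cong\bfLambda$.
\end{theoremD}

\begin{remark*}
  In (2c), the isomorphism $\varphi$ may depend on $\eta$. This is what the
  proof in~\cite{JM25b} establishes. The statement there could also be read as
  asking for one $\varphi$ that serves all $\eta$ at once, but with that reading
  the theorem would fail, see Remark~\ref{rmk:quantifiers}.
\end{remark*}

\subsection{Outline of the proofs}

The argument in~\cite{JM25b} compares two minimal $A_\infty$-bimodule structures
on $H$. It relies on an obstruction theory for such structures, developed
in~\cite{JM25a} by means of fringed spectral sequences. It then requires a
computation of the bimodule Hochschild cohomology of the diagonal, and a
vanishing theorem for Massey bimodule cohomology that draws on the periodicity
results of~\cite{JKM22}. Theorem~C is obtained last, as a consequence of
Theorem~D.

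We use none of these tools, and we prove Theorem~C first. The isomorphism
$\varphi$ is determined by a linear form $\tau$ on $H^n$. It lifts to $A$
exactly when $\tau$ vanishes on the classes that become boundaries in the
Hochschild chain complex of $A$. On the other hand, the equation in Theorem~C
says that $\tau$ vanishes on the classes that bound a chain
$\sum a_0[a_1|\cdots|a_p]$ with $p\leq d+1$. Both facts follow quickly from the
definitions. It only remains to see that longer chains contribute nothing.

\begin{theorem*}[Theorem~\ref{thm:short-chains}]
  Let $A$ be as in Theorem~C. A cocycle of $A$ that is a Hochschild boundary is
  the boundary of a Hochschild chain of length at most $d+1$.
\end{theorem*}

The reason is that the entries $a_1,\dots,a_p$ can be taken in the connective
cover $B=A^{\leq0}$. Since $B$ has global dimension at most $d+1$, the entry
$a_0$ can be taken in degrees at most $n+d$, where $n$ is the degree of the
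cocycle. Counting degrees then bounds $p$.

The properties of $B$ that we use are known. Hanihara~\cite{Han26} and,
independently, Tomonaga~\cite{Tom26} show that the connective cover of a
$d$-cluster tilting subcategory has global dimension at most $d+1$ and localises
onto the ambient dg category. This circle of ideas goes back to Keller and
Reiten~\cite{KR07}, Kalck and Yang~\cite{KY20}, and Keller and Liu~\cite{KL23}.
The cases we need have short proofs, which we include. In~\cite{KL23,Tom26},
connective dg algebras are used to study Calabi--Yau structures that are already
given on a dg enhancement. Our contribution is to apply them to the lifting
problem, through the above bound on the length of chains.

The proof of Theorem~C uses only standard facts about dg algebras and their
minimal models. To pass to Theorem~D we need, as in~\cite{JM25b}, the
correspondence without Calabi--Yau conditions from~\cite{JKM22}. The auxiliary
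Kadeishvili-type criterion \cite[Theorem~E]{JM25b} plays no role here, and we do
not reprove it.

\subsection{Structure of the article}

Section~\ref{sec:Hochschild} translates the two conditions in Theorem~C into
statements about Hochschild chains. Section~\ref{sec:cover} proves the bound on
their length. Theorems~C and~D are deduced in Section~\ref{sec:proofs}.
Section~\ref{sec:example} treats the example of~\cite{JM25b} of a triangulated
Calabi--Yau structure that does not lift.

\begin{conventions}
  Algebras are unital, gradings are cohomological, and modules are right modules
  unless we say otherwise. Tensor products of maps obey the Koszul sign rule. We
  write $\Der(R)$ for the derived category of a dg algebra $R$~\cite{Kel94}, and
  $R^e=R\otimes R^{\mathrm{op}}$. For a complex $X$, the subcomplex
  $X^{\leq i}\subseteq X$ consists of the elements of degree less than $i$ and
  the cocycles of degree $i$. A graded vector space is \emph{$d$-sparse} if it
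  vanishes in degrees outside $d\ZZ$.
\end{conventions}

\section{Hochschild chains and Calabi--Yau structures}
\label{sec:Hochschild}

In this section $A$ is any dg algebra and $H=\Ho^\bullet(A)$.

\subsection{The Hochschild chain complex}

Let $R$ be a dg algebra and $M$ a dg $R$-bimodule. The bar resolution
$\BarRes(R)=\bigoplus_{p\geq0}R\otimes R[1]^{\otimes p}\otimes R$ is a
K-projective resolution of the diagonal bimodule. The \emph{Hochschild chain
  complex}
\[
  \Ch(R,M)\coloneqq M\otimes_{R^e}\BarRes(R)
  =\bigoplus_{p\geq0}M\otimes R[1]^{\otimes p}
\]
therefore computes $M\Lotimes_{R^e}R$. As a functor of $M$, it is exact and it
preserves quasi-isomorphisms and increasing unions. We denote its differential
by $b$ and say that the $p$-th summand has \emph{length} $p$. The chains of
length at most $p$ form a subcomplex $F_p\Ch(R,M)$, and $F_0\Ch(R,M)=M$. We
abbreviate $\Ch(R)=F_\infty\Ch(R)\coloneqq\Ch(R,R)$.

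\begin{definition}
  For $0\leq p\leq\infty$, let
  \[
    K_p\coloneqq\ker\bigl(H\longrightarrow\Ho^\bullet(F_p\Ch(A))\bigr).
  \]
  Thus, $K_p$ is the graded subspace of classes that bound a Hochschild chain of
  length at most $p$.
\end{definition}

\subsection{Bimodule right Calabi--Yau structures}

Let $\varphi\colon H(n)\to DH$ be an isomorphism of graded $H$-bimodules. Its
\emph{trace} $\tau\colon H\to\kk$ is the image of the shifted unit
$\mathbf{s}^n1$. It vanishes outside $H^n$. Right linearity of $\varphi$ gives
$\varphi(\mathbf{s}^nx)(y)=\tau(xy)$, so that $\tau$ determines $\varphi$. Left
linearity gives
\begin{equation}
  \label{eq:trace}
  \tau(xy)=(-1)^{|x||y|}\tau(yx),\qquad x,y\in H.
\end{equation}
In other words, $\tau$ vanishes on the span $[H,H]$ of the graded commutators.

The next statement is a form of the usual description of Calabi--Yau structures
as linear forms on Hochschild homology~\cite{KS09,BD19}.

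\begin{proposition}
  \label{prop:lifting}
  The isomorphism $\varphi$ comes from a bimodule right $n$-Calabi--Yau
  structure on $A$ if and only if $\tau(K_\infty)=0$.
\end{proposition}
\begin{proof}
  The tensor-Hom adjunction gives
  \[
    \Hom_{\Der(A^e)}(A[n],DA)\cong\Ho^{-n}\Hom_{A^e}(\BarRes(A),DA)
    \cong D\Ho^n(\Ch(A)).
  \]
  The cocycle $1\otimes1\in\BarRes(A)$ represents $1\in H$, and tensoring with
  it is the inclusion $A\subseteq\Ch(A)$. Hence, if a morphism $\Phi$ on the
  left corresponds to a linear form $\lambda$ on the right, then
  $\Ho^\bullet(\Phi)(\mathbf{s}^n1)$ is the restriction of $\lambda$ along
  $H^n\to\Ho^n(\Ch(A))$. It follows that $\varphi=\Ho^\bullet(\Phi)$ for some
  $\Phi$ if and only if $\tau$ extends along this map. Since $\kk$ is a field,
  this happens if and only if $\tau$ vanishes on its kernel. Any such $\Phi$ is
  invertible because $\varphi$ is.
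\end{proof}

\subsection{Universal Massey products}

Write $m_2$ for the product of $H$. On $H^{\otimes(p+1)}$ we consider the signed
rotation
\[
  \rho(x_0\otimes\cdots\otimes x_p)\coloneqq
  (-1)^{p+|x_p|(|x_0|+\cdots+|x_{p-1}|)}\,
  x_p\otimes x_0\otimes\cdots\otimes x_{p-1}
\]
and the norm $N\coloneqq\id+\rho+\cdots+\rho^p$, which satisfies $N\rho=N$. For
$p\geq1$, the Hochschild boundary of the graded algebra $H$ is the map
$\beta\colon H^{\otimes(p+1)}\to H^{\otimes p}$ given by
\begin{equation}
  \label{eq:beta}
  \beta=\sum_{i=0}^{p-1}(-1)^i\,\id^{\otimes i}\otimes m_2\otimes
  \id^{\otimes(p-1-i)}+(m_2\otimes\id^{\otimes(p-1)})\rho.
\end{equation}
We denote its kernel by $Z_p\subseteq H^{\otimes(p+1)}$.

Suppose that $H$ is $d$-sparse. Choose a \emph{minimal model} of
$A$~\cite{Kad82}, that is, an $A_\infty$-structure $(m_r)_{r\geq2}$ on the
graded algebra $H$ with an $A_\infty$-morphism $f\colon H\to A$ such that $f_1$
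induces the identity in cohomology. We may take the $A_\infty$-structure to be
strictly unital~\cite[Lemma~2.1]{Sei08}. As $m_r$ has degree $2-r$, it vanishes
for $2<r<d+2$. The operation $m_{d+2}$ is then a normalised Hochschild cocycle,
and its class is the \emph{universal Massey product} $\Hclass{m_{d+2}^A}$. This
class does not depend on the choices made, and its Gerstenhaber square is
zero~\cite{JKM22}.

\begin{proposition}
  \label{prop:K-d+1}
  If $H$ is $d$-sparse, then $K_{d+1}=[H,H]+m_{d+2}N(Z_{d+1})$.
\end{proposition}
\begin{proof}
  The complex $\Ch(-)$ is defined for all $A_\infty$-algebras, see for
  example~\cite[Section~3.4]{She20}. Its differential is $b=\sum_rb_r$, where
  $b_r$ is the sum of all ways of applying $m_r$ to $r$ cyclically consecutive
  tensor factors, with the Koszul signs of the shifted degrees. Desuspending the
  factors turns the Koszul rotation of $H[1]^{\otimes(p+1)}$ into $\rho$. Hence,
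  for the minimal model and up to signs that depend only on the length, $b_2$ is
  $\beta$ and the restriction of $b_r$ to $H^{\otimes r}$ is $m_rN$.

  The morphism $f$ induces a chain map
  $\Ch(H,(m_r))\to\Ch(A)$~\cite[Lemma~3.14]{She20}, which preserves the length
  filtration and acts as $f_1^{\otimes(p+1)}$ on $F_p/F_{p-1}$. By the K\"unneth
  formula and the Five Lemma, it is a quasi-isomorphism on each $F_p$. We may
  therefore compute $K_{d+1}$ in the minimal model.

  Let $z=z_0+\cdots+z_{d+1}$ with $z_p\in H^{\otimes(p+1)}$. Then
  \[
    b(z)=\pm m_{d+2}N(z_{d+1})+\sum_{p=1}^{d+1}\pm\beta(z_p).
  \]
  This chain has length $0$ if and only if $z_p\in Z_p$ for $2\leq p\leq d+1$,
  and in that case it equals $\pm m_{d+2}N(z_{d+1})\pm\beta(z_1)$. The claim
  follows because $\beta(H^{\otimes2})=[H,H]$.
\end{proof}

\subsection{The Batalin--Vilkovisky operator}

A Hochschild cochain of bidegree $(p,q)$ is a linear map
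$c\colon H^{\otimes p}\to H$ of degree $q$. Its differential is given by
\begin{equation}
  \label{eq:Hd}
  \begin{split}
    (-1)^q\Hd(c)={}&m_2(\id\otimes c)
    +\sum_{i=1}^p(-1)^ic\,(\id^{\otimes(i-1)}\otimes m_2\otimes
    \id^{\otimes(p-i)})\\
    &+(-1)^{p+1}m_2(c\otimes\id).
  \end{split}
\end{equation}
Let $\varphi\colon H(n)\to DH$ be a bimodule isomorphism with trace $\tau$. The
\emph{Batalin--Vilkovisky operator}~\cite{Tra08,Men09} sends the class of a
normalised cocycle $c$ of bidegree $(p+1,q)$ to the class of the cocycle
$\Delta_\varphi(c)$ of bidegree $(p,q)$ determined by
\begin{equation}
  \label{eq:BV}
  \tau m_2(\Delta_\varphi(c)\otimes\id)=(-1)^q\,\tau cN.
\end{equation}
Expanding $N$ gives the defining formula in~\cite[Section~4.5]{JM25b}.

\begin{proposition}
  \label{prop:BV}
  If $H$ is $d$-sparse, then $\Delta_\varphi(\Hclass{m_{d+2}^A})=0$ if and only
  if $\tau(K_{d+1})=0$.
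\end{proposition}
\begin{proof}
  For a cochain $c$ of bidegree $(p,q)$, put
  \[
    c^\flat\coloneqq\tau m_2(\id\otimes c)
    =(-1)^p\,\tau m_2(c\otimes\id)\rho^{-1},
  \]
  where the second equality is \eqref{eq:trace}. Since $\varphi$ is bijective,
  $c\mapsto c^\flat$ identifies the cochains of bidegree $(p,q)$ with the linear
  forms on the degree $n-q$ part of $H^{\otimes(p+1)}$. Comparing \eqref{eq:Hd}
  with \eqref{eq:beta} term by term, and using \eqref{eq:trace} for the last
  term, we get $\Hd(c)^\flat=(-1)^qc^\flat\beta$. So, for $p\geq1$, a cochain
  $c$ is a coboundary if and only if $c^\flat$ factors through $\beta$, that is,
  if and only if $c^\flat(Z_p)=0$.

  By \eqref{eq:BV} and $N\rho^{-1}=N$, we have
  $\Delta_\varphi(m_{d+2})^\flat=\pm\tau m_{d+2}N$. Hence
  $\Delta_\varphi(m_{d+2})$ is a coboundary if and only if $\tau$ vanishes on
  $m_{d+2}N(Z_{d+1})$. As $\tau$ always vanishes on $[H,H]$,
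  Proposition~\ref{prop:K-d+1} finishes the proof.
\end{proof}

\section{The connective cover}
\label{sec:cover}

\begin{setting}
  \label{setting:CT}
  Let $A$ be a dg algebra with degree-wise finite-dimensional cohomology $H$,
  such that $A\in\Dc(A)$ is $d\ZZ$-cluster tilting. Put $\Lambda\coloneqq H^0$
  and let $\ovLambda$ be its quotient by the Jacobson radical. We assume that
  $\ovLambda^e$ is semisimple, which is automatic when $\kk$ is perfect.
\end{setting}

The cluster tilting hypothesis says in particular that $H$ is $d$-sparse and
that, for $X\in\Dc(A)$,
\begin{equation}
  \label{eq:CT}
  \Ho^i(X)=0\text{ for }0<i<d\quad\Longrightarrow\quad X\in\add A.
\end{equation}
The \emph{connective cover} of $A$ is the dg subalgebra $B\coloneqq A^{\leq0}$.
We view $\Lambda$-modules as dg $B$-modules in degree $0$ by means of the
projection $B\to\Lambda$. Truncation $X\mapsto X^{\leq0}$ is an additive functor
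$\Der(A)\to\Der(B)$. It takes $A$ to $B$, and hence $\add A$ to $\add B$.

\subsection{Hochschild chains of the connective cover}

The first two lemmas are special cases of results in~\cite{Han26,Tom26}.

\begin{lemma}
  \label{lemma:localisation}
  The inclusion $\Ch(B,A)\subseteq\Ch(A)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
  The action map $X^{\leq0}\Lotimes_BA\to X$ is natural in $X\in\Der(A)$. It is
  invertible for $X=A$, and hence for all $X\in\add A$. By \eqref{eq:CT}, this
  includes $X=A[jd]$ for $j\geq0$. Thus, the multiplication map
  $A^{\leq jd}\Lotimes_BA\to A$ is a quasi-isomorphism for all $j\geq0$. Taking
  the union over $j$, the same holds for $A\Lotimes_BA\to A$. This means that
  the natural map
  \[
    A\otimes_B\BarRes(B)\otimes_BA\longrightarrow\BarRes(A)
  \]
  is a quasi-isomorphism. Both sides are K-projective $A$-bimodules, so it is a
  homotopy equivalence. Now apply $A\otimes_{A^e}-$.
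\end{proof}

\begin{lemma}
  \label{lemma:gldim}
  Let $S$ be a finite-dimensional right $\Lambda$-module and $T$ a left
  $\Lambda$-module. Then $\Ho^i(S\Lotimes_BT)=0$ for $i<-d-1$.
\end{lemma}
\begin{proof}
  We resolve $S$ by approximations, as in~\cite[Theorem~3.1]{IY08}. Choose a
  morphism $C_1\to C_0$ between finite direct sums of copies of $A$ such that
  $S$ is the cokernel of $\Ho^0(C_1)\to\Ho^0(C_0)$. Complete it to an exact
  triangle
  \[
    X_1\longrightarrow C_1\longrightarrow C_0\longrightarrow X_1[1]
  \]
  in $\Dc(A)$. For $1\leq i<d$, choose inductively an exact triangle
  \[
    X_{i+1}\longrightarrow C_{i+1}\longrightarrow X_i\longrightarrow X_{i+1}[1]
  \]
  in which $C_{i+1}$ is a finite direct sum of copies of $A$ and
  $\Ho^0(C_{i+1})\to\Ho^0(X_i)$ is onto. This is possible because $\Ho^0(X_i)$
  is finite-dimensional. For $0<j<d$ we have $\Ho^j(C_{i+1})=0$, and so
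  \[
    \Ho^j(X_{i+1})\cong
    \coker\bigl(\Ho^{j-1}(C_{i+1})\to\Ho^{j-1}(X_i)\bigr).
  \]
  By induction, $\Ho^j(X_i)=0$ for $0<j<i\leq d$. Hence $X_d\in\add A$
  by~\eqref{eq:CT}.

  Next, we truncate. Up to isomorphism, every exact triangle comes from a short
  exact sequence $0\to X\to Y\to W\to0$ of dg $A$-modules. Such a sequence
  restricts to an exact sequence of dg $B$-modules
  \begin{equation}
    \label{eq:truncation}
    0\to X^{\leq0}\to Y^{\leq0}\to W^{\leq0}\to
    \coker\bigl(\Ho^0(Y)\to\Ho^0(W)\bigr)\to0.
  \end{equation}
  Say that a dg $B$-module $M$ has \emph{dimension at most $r$} if
  $\Ho^i(M\Lotimes_BT)=0$ for $i<-r$. The objects of $\add B$, among them
  $X_d^{\leq0}$ and all $C_i^{\leq0}$, have dimension at most $0$. By the long
  exact sequence, the quotient of a module of dimension at most $0$ by a
  submodule of dimension at most $r\geq0$ has dimension at most $r+1$.

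  For the triangles $X_{i+1}\to C_{i+1}\to X_i$, the cokernel in
  \eqref{eq:truncation} is zero. Descending induction shows that $X_i^{\leq0}$
  has dimension at most $d-i$. For the triangle $X_1\to C_1\to C_0$, the
  cokernel is $S$. Splitting \eqref{eq:truncation} into two short exact
  sequences, we conclude that $S$ has dimension at most $(d-1)+2=d+1$.
\end{proof}

We pass from modules to bimodules by the usual separability argument,
compare~\cite[Section~2]{Han26}.

\begin{lemma}
  \label{lemma:bimodules}
  Let $M$ be a dg $B$-bimodule whose cohomology is degree-wise
  finite-dimensional and vanishes in degrees less than $r$. Then
  $\Ho^i(\Ch(B,M))=0$ for $i<r-d-1$.
\end{lemma}
\begin{proof}
  The bimodule $M$ is the union of its truncations $M^{\leq j}$. In $\Der(B^e)$,
  each of these is a finite iterated extension of simple $\Lambda$-bimodules
  placed in degrees at least $r$. It is therefore enough to treat a simple
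  $\Lambda$-bimodule, with $r=0$. Such a bimodule is annihilated on both sides
  by the radical of $\Lambda$. Since $\ovLambda^e$ is semisimple, it is a direct
  summand of $\ovLambda\otimes\ovLambda$. Finally,
  \[
    \Ch(B,\ovLambda\otimes\ovLambda)\cong
    \ovLambda\otimes_B\BarRes(B)\otimes_B\ovLambda
    \simeq\ovLambda\Lotimes_B\ovLambda,
  \]
  and Lemma~\ref{lemma:gldim} applies.
\end{proof}

\subsection{The bound on the length of chains}

\begin{theorem}
  \label{thm:short-chains}
  In Setting~\ref{setting:CT} we have $K_\infty=K_{d+1}$.
\end{theorem}
\begin{proof}
  The inclusion $K_{d+1}\subseteq K_\infty$ is clear. For the converse, let
  $x\in A$ be a cocycle of degree $n$ that is a boundary in $\Ch(A)$. It lies in
  the dg $B$-subbimodule $L\coloneqq A^{\leq n+d}$. The cohomology of $A/L$
  vanishes in degrees less than $n+d+1$, so $\Ho^{n-1}(\Ch(B,A/L))=0$ by
  Lemma~\ref{lemma:bimodules}. The long exact sequence and
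  Lemma~\ref{lemma:localisation} show that the composite
  \[
    \Ho^n(\Ch(B,L))\longrightarrow\Ho^n(\Ch(B,A))\iso\Ho^n(\Ch(A))
  \]
  is injective. Therefore $x=b(z)$ for a chain $z\in\Ch(B,L)$ of degree $n-1$.
  The summand $L\otimes B[1]^{\otimes p}$ is concentrated in degrees at most
  $n+d-p$, so it contributes to $z$ only if $p\leq d+1$. Thus
  $z\in F_{d+1}\Ch(A)$.
\end{proof}

\section{The proofs of Theorems C and D}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~C]
  Let $\tau$ be the trace of $\varphi$. By Proposition~\ref{prop:lifting}, the
  isomorphism $\varphi$ comes from a bimodule right $n$-Calabi--Yau structure if
  and only if $\tau(K_\infty)=0$. By Proposition~\ref{prop:BV}, we have
  $\Delta_\varphi(\Hclass{m_{d+2}^A})=0$ if and only if $\tau(K_{d+1})=0$. These
  conditions coincide by Theorem~\ref{thm:short-chains}.
\end{proof}

\begin{remark}
  The proof works in all of Setting~\ref{setting:CT}; in particular, $H^0$ need
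  not be basic. Moreover, since $K_{d+1}\subseteq K_\infty$ always holds, the
  equation in Theorem~C is necessary for every dg algebra with $d$-sparse
  cohomology, as is also shown in~\cite[Section~6]{JM25b}.
\end{remark}

For Theorem~D we recall the Derived Auslander--Iyama Correspondence, which does
not involve Calabi--Yau structures; see also~\cite[Section~3]{JM25c}. For an
isomorphism $\theta$ of graded algebras, $\theta_*$ denotes the induced
isomorphism in Hochschild cohomology.

\begin{theorem}[{\cite[Theorem~A, Corollary~4.5.17 and Theorem~5.1.2]{JKM22}}]
  \label{thm:JKM}
  Let $\kk$ be perfect. The assignment $A\mapsto(\Ho^0(A),\Ho^{-d}(A))$ is a
  bijection between the two sets obtained by omitting \textup{(1c)} and
  \textup{(2c)} from Theorem~D. If $A$ corresponds to $(\Lambda,I)$, then there
  are isomorphisms of graded algebras $\theta\colon\Ho^\bullet(A)\to\bfLambda$.
  As $\theta$ ranges over them, $j^*\theta_*\Hclass{m_{d+2}^A}$ ranges over
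  exactly the admissible classes.
\end{theorem}

\begin{proof}[Proof of Theorem~D]
  Let $A$ and $(\Lambda,I)$ correspond under Theorem~\ref{thm:JKM}. Given an
  admissible class $\eta$, choose $\theta$ with
  $j^*\theta_*\Hclass{m_{d+2}^A}=\eta$. Universal Massey products have vanishing
  Gerstenhaber square, so $\theta_*\Hclass{m_{d+2}^A}=\Hclass{m_{d+2}^\eta}$.
  Identify $\Ho^\bullet(A)$ with $\bfLambda$ by means of $\theta$. For an
  isomorphism $\varphi\colon\bfLambda(n)\to D\bfLambda$, Theorem~C then says
  that $\Delta_\varphi(\Hclass{m_{d+2}^\eta})=0$ if and only if $\varphi$ comes
  from a bimodule right $n$-Calabi--Yau structure on $A$ through $\theta$.

  Consequently, $A$ satisfies (1c) if and only if a suitable $\varphi$ exists
  for this $\eta$. As $\eta$ was arbitrary, both forms of (2c) are equivalent to
  (1c), and the bijection in Theorem~\ref{thm:JKM} restricts as claimed. The
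  last assertion follows from the same equivalence, because every $\eta$ arises
  from some $\theta$ and every $\theta$ gives an admissible $\eta$.
\end{proof}

\section{A non-enhanceable triangulated Calabi--Yau structure}
\label{sec:example}

\begin{setting}
  \label{setting:example}
  Let $\kk$ be any field of characteristic $2$. Let $A$ be the dg algebra
  generated by $e$ and $h$ of degree $0$ and a central unit $t$ of degree $1$,
  with relations and differential
  \[
    h^2=0,\qquad eh+he=1,\qquad
    \partial e=\partial t=0,\qquad\partial h=e^2t.
  \]
  This dg algebra is due to Muro, Schwede and Strickland. Its cohomology is
  \[
    H=R[\varepsilon]/(\varepsilon^2),\qquad R\coloneqq\kk[\imath^{\pm1}],\qquad
    \varepsilon=[e],\qquad\imath=[t^{-1}],
  \]
  and $\Dc(A)=\add A$; see~\cite[Remark~8]{MSS07}
  and~\cite[Example~5.4.13]{JKM22}. We are thus in Setting~\ref{setting:CT},
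  with $d=1$ and $\ovLambda=\kk$.
\end{setting}

Since $H$ is commutative, the bimodule isomorphisms $H(n)\to DH$ correspond to
the linear forms $\tau$ on $H^n$ with $\tau(\imath^{-n}\varepsilon)\neq0$. Since
$\Dc(A)=\add A$, composing such a form with the trace of matrices over $H$ gives
a triangulated $n$-Calabi--Yau structure on $\Dc(A)$. For $n=0$, the following
is the example stated in the introduction to~\cite{JM25b}.

\begin{theorem}[Jasso--Muro]
  \label{thm:example}
  In Setting~\ref{setting:example}, let $\tau$ be a linear form on $H^n$ with
  $\tau(\imath^{-n}\varepsilon)\neq0$. Then $\tau$ comes from a bimodule right
  $n$-Calabi--Yau structure on $A$ if and only if $\tau(\imath^{-n})=0$.
\end{theorem}
\begin{proof}
  Identify $R$ with the central subalgebra $\kk[t^{\pm1}]$ of $A$. We define a
  strictly unital $R$-multilinear minimal model by
  \[
    m_3(\varepsilon,\varepsilon,\varepsilon)=\imath,\qquad f_1(\varepsilon)=e,
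    \qquad f_2(\varepsilon,\varepsilon)=t^{-1}h,
  \]
  with $m_r=0$ for $r>3$ and $f_r=0$ for $r>2$. It suffices to check the
  equations on tuples $(\varepsilon,\dots,\varepsilon)$. The only non-trivial
  $A_\infty$-equation is $\varepsilon\imath+\imath\varepsilon=0$. The equations
  for $f$ in arities $1$, $2$, $3$ and $4$ are
  \[
    \partial e=0,\qquad\partial(t^{-1}h)=e^2,\qquad t^{-1}(eh+he)=t^{-1},\qquad
    t^{-2}h^2=0,
  \]
  and the remaining ones are trivial.

  Now $[H,H]=0$, so Theorem~\ref{thm:short-chains} and
  Proposition~\ref{prop:K-d+1} give $K_\infty=m_3N(Z_2)$. The image of $m_3$
  lies in $R$. Conversely, for $j\in\ZZ$ the tensor
  $\imath^{j-1}\varepsilon\otimes\varepsilon\otimes\varepsilon$ belongs to
  $Z_2$, and $m_3N$ sends it to $3\imath^j=\imath^j$. Hence $K_\infty=R$, and
  the claim follows from Proposition~\ref{prop:lifting}.
\end{proof}

\begin{remark}
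  In this example $K_1=[H,H]=0$ while $K_2=R$, so the bound in
  Theorem~\ref{thm:short-chains} is attained. The unit is a Hochschild boundary,
  and this property is invariant under quasi-isomorphisms. Therefore a form on
  $H^0$ with $\tau(1)\neq0$ does not lift to any dg algebra quasi-isomorphic to
  $A$, however the cohomologies are identified.
\end{remark}

\begin{remark}
  \label{rmk:quantifiers}
  The example shows that the order of the quantifiers in condition (2c) of
  Theorem~D matters. Take $\kk=\mathbb{F}_2$ and $d=n=1$. By
  Theorem~\ref{thm:example}, the dg algebra $A$ satisfies (1a)--(1c), and we
  have $\bfLambda=H$. Let $\theta$ be the automorphism of $H$ with
  \[
    \theta(\varepsilon)=\varepsilon,\qquad
    \theta(\imath^{-1})=(1+\varepsilon)\imath^{-1}.
  \]
  By Theorem~\ref{thm:JKM}, both $\Hclass{m_3^A}$ and $\theta_*\Hclass{m_3^A}$
  have the form $\Hclass{m_3^\eta}$ with $\eta$ admissible. Suppose that one
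  operator $\Delta_\varphi$ annihilates both, and let $\tau$ be the trace of
  $\varphi$. By Theorem~C, both $\tau$ and $\tau\theta$ lift to $A$.
  Theorem~\ref{thm:example} then gives
  $\tau(\imath^{-1})=\tau((1+\varepsilon)\imath^{-1})=0$. Hence $\tau=0$, a
  contradiction.
\end{remark}

\end{document}
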